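\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\ab}{ab}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\dbC}{\mathbb{C}}
\newcommand{\dbN}{\mathbb{N}}
\newcommand{\dbR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dbL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

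\title[Pro-$p$ Galois groups and the continuum hypothesis]{Maximal pro-$p$ Galois groups \\ and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime.
We exhibit a pro-$p$ group, given by an explicit presentation with commutator relations, which is an absolute Galois group --- equivalently, the maximal pro-$p$ Galois group of a field containing a root of 1 of order $p$ --- if, and only if, the continuum hypothesis holds.
We also construct a family of pro-$p$ groups of rank $\aleph_1$ which behaves in the opposite way: all of them are absolute Galois groups if Martin's axiom holds and $2^{\aleph_0}>\aleph_1$, while some are not if the continuum hypothesis holds.
Thus, the problem of detecting absolute Galois groups among pro-$p$ groups has instances which cannot be decided in ZFC.
All these groups are 1-cyclotomic, have quadratic cohomology, and satisfy the 3-Massey vanishing property; in fact, their countably based subgroups are absolute Galois groups.
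\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p$ be a prime number.
For a field $\K$, we write $G_\K$ for its absolute Galois group, $\K(p)$ for its largest Galois pro-$p$ extension, and $G_\K(p)=\Gal(\K(p)/\K)$ for its {\sl maximal pro-$p$ Galois group}.
A central problem of Galois theory is to decide whether a given pro-$p$ group is an absolute Galois group, or at least the maximal pro-$p$ Galois group of a field containing a root of 1 of order $p$.

Three necessary conditions are widely used.
Let $G=G_\K(p)$, where $\K$ contains a root of 1 of order $p$ (and $\sqrt{-1}$, if $p=2$).
By Kummer theory, the cyclotomic character $\theta\colon G\to1+p\Z_p$ makes $(G,\theta)$ a {\sl 1-cyclotomic} oriented pro-$p$ group: the maps
\[
\rmH^1(H,\Z_p(\theta)/p^n\Z_p(\theta))\longrightarrow\rmH^1(H,\Z/p\Z)
\]
are onto for all $n\geq1$ and all closed subgroups $H$ (see \cite{qw}).
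By the Norm Residue Theorem, the algebras $\bfH^\bullet(H,\Z/p\Z)$ are {\sl quadratic} (see \cite{voev}).
Finally, $G$ has the {\sl 3-Massey vanishing property} (see \cite{em,mt2}).
Many pro-$p$ groups have been ruled out by means of these and related conditions (see, e.g., \cite{blms,cem,mt,sz}), and C.~Quadrelli showed that the first one detects groups which escape the other two (see \cite{q}, and also \cite{bq}).

For finitely generated groups the picture has just been completed by P.~Pstr\k{a}gowski, who proved I.~Efrat's Elementary Type Conjecture (see \cite{pst}).
In infinite rank much less is known.
O.~Mel'nikov showed that a free product of absolute Galois groups over a sheaf need not be an absolute Galois group, and he characterized those which are in terms of morphisms into other absolute Galois groups (see \cite{mel}; the pro-$p$ version is due to T.~Bar-On, see \cite{baron}).

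The main goal of this work is to show that, in infinite rank, the problem has instances which the usual axioms ZFC of set theory cannot decide.
In the presentations below, the generators are understood to converge to 1.
Given a set $S$, let $G(S)$ be the pro-$p$ group with generators
\[
s_r,\ t_r,\ x_e,\ y_e,\ a_{e,i,n},\ b_{e,i,n}\qquad (r\in S,\ e\in S\times S,\ i\in\{0,1\},\ n\in\dbN),
\]
and with the defining relations
\begin{equation}\label{eq:GS}
\begin{split}
\left[\:a_{e,0,n}\,x_e,\ b_{e,0,n}\,[s_{r_0},t_{r_0}]^{p^n}\:\right]&=1,\\
\left[\:a_{e,1,n}\,x_ey_e^p,\ b_{e,1,n}\,[s_{r_1},t_{r_1}]^{p^n}\:\right]&=1,
\end{split}
\end{equation}
for all $e=(r_0,r_1)\in S\times S$ and $n\in\dbN$.

\begin{thm}\label{thm:CH}
For a set $S$ the following are equivalent.
\begin{itemize}
\item[(i)] $|S|\leq\aleph_1$.
\item[(ii)] $G(S)$ is the absolute Galois group of a field containing $\dbC$.
\item[(iii)] $G(S)$ is the absolute Galois group of a field.
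\item[(iv)] $G(S)$ is the maximal pro-$p$ Galois group of a field containing a root of 1 of order $p$.
\end{itemize}
\end{thm}

Taking for $S$ the set of real numbers, one gets the following.

\begin{cor}\label{cor:CH}
The pro-$p$ group $G(\dbR)$ is an absolute Galois group if, and only if, the continuum hypothesis holds.
In this case $G(\dbR)\simeq\Gal(\dbC/\K)$ for a subfield $\K$ over which $\dbC$ is algebraic.
\end{cor}

Hence, by the theorems of G\"odel and Cohen, ZFC neither proves nor refutes that $G(\dbR)$ is an absolute Galois group (provided ZFC is consistent).

In Corollary~\ref{cor:CH} the rank of the group is $2^{\aleph_0}$, and so it varies with the model of set theory.
Our second result shows that independence occurs also for groups of rank $\aleph_1$.
Let $I$ be a set, let $\Delta$ be a totally ordered set, and let $\calL=(L_\delta)_{\delta\in\Delta}$ be an {\sl almost disjoint family} of subsets of $I$ --- namely, $L_\delta\cap L_{\delta'}$ is finite for $\delta\neq\delta'$.
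A {\sl colouring} of $\calL$ is a family $c$ of maps $c_\delta\colon L_\delta\to\{0,1\}$.
It is {\sl uniformizable} if there is a map $\varphi\colon I\to\{0,1\}$ which, for every $\delta$, agrees with $c_\delta$ on all but finitely many points of $L_\delta$.
We put
\begin{equation}\label{eq:GL}
G(\calL,c)=\left\langle\:s_\delta,t_\delta,a_\alpha,b_\alpha\ (\delta\in\Delta,\ \alpha\in I)\:\mid\:[a_\alpha w_{\alpha,0},\,b_\alpha w_{\alpha,1}]=1\ (\alpha\in I)\:\right\rangle,
\end{equation}
where $w_{\alpha,i}$ is the ordered product of the commutators $[s_\delta,t_\delta]$ over all $\delta$ such that $\alpha\in L_\delta$ and $c_\delta(\alpha)=i$.

\begin{thm}\label{thm:ladder}
For a colouring $c$ of an almost disjoint family $\calL$ the following are equivalent.
\begin{itemize}
\item[(i)] $c$ is uniformizable.
\item[(ii)] $G(\calL,c)$ is the absolute Galois group of a field containing $\dbC$.
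\item[(iii)] $G(\calL,c)$ is the absolute Galois group of a field.
\item[(iv)] $G(\calL,c)$ is the maximal pro-$p$ Galois group of a field containing a root of 1 of order $p$.
\end{itemize}
\end{thm}

A {\sl ladder system} on a set $\Delta$ of countable limit ordinals is a family $(L_\delta)_{\delta\in\Delta}$ of subsets of $I=\omega_1$, where $L_\delta$ is cofinal in $\delta$ and has order type $\omega$.
Ladder systems are almost disjoint families, and the associated groups have rank $\aleph_1$.
Their uniformization is the combinatorial principle behind Whitehead's problem on abelian groups, which S.~Shelah proved to be independent of ZFC (see \cite{shelah,ekm}).

\begin{cor}\label{cor:ladder}
Let $\calL$ be a ladder system on the set of all countable limit ordinals.
\begin{itemize}
\item[(i)] If Martin's axiom holds and $2^{\aleph_0}>\aleph_1$, then $G(\calL,c)$ is an absolute Galois group for every colouring $c$.
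\item[(ii)] If $2^{\aleph_0}<2^{\aleph_1}$ --- in particular, if the continuum hypothesis holds ---, then there is a colouring $c$ such that $G(\calL,c)$ is not an absolute Galois group.
\end{itemize}
Moreover, there exists a non-free Whitehead group of cardinality $\aleph_1$ if, and only if, there is a ladder system $\calL'$ on a stationary set such that all the groups $G(\calL',c)$ are absolute Galois groups.
\end{cor}

In countable rank, the question whether a given group is an absolute Galois group has the same answer in all transitive models of ZFC containing the group (see Remark~\ref{rem:absolute}).
In this sense the rank $\aleph_1$ is optimal.

None of the three conditions recalled above can detect which of our groups are absolute Galois groups, and neither can any condition on countably based subgroups.

\begin{prop}\label{prop:properties}
Let $G$ be one of the groups $G(S)$ or $G(\calL,c)$.
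\begin{itemize}
\item[(i)] $G$ is an inverse limit of absolute Galois groups of fields containing $\dbC$, with surjective transition maps.
\item[(ii)] Every countably based closed subgroup of $G$ is an absolute Galois group. If $G=G(S)$, so is every closed subgroup of rank $\aleph_1$.
\item[(iii)] Endowed with the trivial orientation, $G$ is 1-cyclotomic. Every closed subgroup of $G$ has quadratic $\Z/p\Z$-cohomology and satisfies the 3-Massey vanishing property.
\end{itemize}
\end{prop}

The obstruction we use comes from valuations.
The tame inertia elements of $G_\K(p)$ form a closed set, as observed by F.~Pop (see \cite{pop}).
This set meets non-trivially every subgroup isomorphic to $\Z_p^2$, and it avoids certain configurations in free subgroups.
Therefore, a field realizing one of our groups singles out an inertia direction in each of the subgroups $\Z_p^2$ given by the relations.
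The relations are designed so that these choices solve a combinatorial problem.
Conversely, from a solution of the combinatorial problem we build an embedding of the group into an absolute Galois group, by a variant of Mel'nikov's method.


\section{Inertia elements}\label{sec:inertia}

\subsection{Notation and preliminaries}

All subgroups of profinite groups are closed, and all homomorphisms are continuous.
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.
The Frattini subgroup and the abelianization of a pro-$p$ group $G$ are denoted by $\Phi(G)$ and $G^{\ab}$, and $\amalg$ denotes the free pro-$p$ product.

``Almost all'' means ``all but finitely many''.
Given a family $(g_\alpha)$ in $G$ and a set of indices $J$, we say that $g_\alpha\to g$ {\sl along $J$} if every neighbourhood of $g$ contains $g_\alpha$ for almost all $\alpha\in J$.
We omit $J$ if it is the whole index set.
If $g_\alpha\to1$ and the indices are totally ordered, the ordered product of the $g_\alpha$'s is well defined, as it is a finite product in each finite quotient.

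The free pro-$p$ group on a set $Y$ converging to 1 is denoted by $F(Y)$.
Thus, homomorphisms $F(Y)\to G$ correspond to families in $G$, indexed by $Y$, which converge to 1.
Free pro-$p$ groups are projective, and their subgroups are free; in particular, their abelian subgroups are procyclic.
We refer to \cite{rz} for these facts.

\begin{rem}\label{rem:abs}\rm
A pro-$p$ absolute Galois group $G_\K$ is always the maximal pro-$p$ Galois group of a field containing a root of 1 of order $p$.
If $\K$ has characteristic different from $p$, it contains such a root, since adjoining one gives an extension of degree prime to $p$.
If $\K$ has characteristic $p$, then $G_\K$ is free, and Lemma~\ref{lem:class} below applies.
So the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) in Theorems~\ref{thm:CH} and~\ref{thm:ladder} are clear.
\end{rem}

\subsection{Inertia groups}

In the rest of this section $\K$ is a field containing a root of 1 of order $p$, and $G=G_\K(p)$.
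If $H\subseteq G$ is a subgroup with fixed field $\dbL$, then $\dbL(p)=\K(p)$ and $H=G_\dbL(p)$.

We call a valuation {\sl tame} if its residue characteristic is not $p$.
Let $w$ be a tame valuation of $\K(p)$, with valuation ring $\calO_w$ and maximal ideal $\mathfrak m_w$.
Its {\sl inertia group} is
\[
T_w=\left\{\:\sigma\in G\:\mid\:\sigma(a)-a\in\mathfrak m_w\text{ for all }a\in\calO_w\:\right\}.
\]
Every coarsening $w'$ of $w$ is tame, and $T_{w'}\subseteq T_w$, as $\calO_w\subseteq\calO_{w'}$ and $\mathfrak m_{w'}\subseteq\mathfrak m_w$.

Let $H\subseteq G$ have fixed field $\dbL$, and let $\Lambda\subseteq\Lambda_w$ be the value groups of $\dbL$ and $\K(p)$.
Then $T_w\cap H$ is the inertia group of $w$ over $\dbL$, and the ramification group is trivial.
Hence, by ramification theory (cf. \cite[Ch.~5]{ep}), $\Lambda_w/\Lambda$ is a $p$-primary torsion group, and sending $(\sigma,w(b))$ to the residue of $\sigma(b)/b$ identifies $T_w\cap H$ with its character group.
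This gives the following.

\begin{fact}\label{fact:ram}
With the above notation:
\begin{itemize}
\item[(i)] $T_w\cap H$ is abelian, and it is non-trivial if, and only if, $\Lambda\neq p\Lambda$;
\item[(ii)] for $a\in\dbL^\times$, the group $T_w\cap H$ fixes $\sqrt[p]{a}$ if, and only if, $w(a)\in p\Lambda$.
\end{itemize}
Since $\Phi(H)$ fixes $\sqrt[p]{a}$ for every $a\in\dbL^\times$, it follows that:
\begin{itemize}
\item[(iii)] if $T_w\cap H\neq\{1\}$, then $T_w\cap H\not\subseteq\Phi(H)$.
\end{itemize}
\end{fact}

We also need the following well-known consequence of the theory of rigid elements (cf. \cite{ware,en} for $p=2$ and \cite{ek} for $p$ odd; see also \cite{efrat}).

\begin{thm}\label{thm:rigid}
Let $\dbL$ be a field containing a root of 1 of order $p$, such that $G_\dbL(p)\simeq\Z_p^2$.
Then $\dbL$ has a valuation whose residue characteristic is not $p$, and whose value group is not $p$-divisible.
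\end{thm}

\subsection{The set of inertia elements}

Let $\In(\K)\subseteq G$ be the union of the groups $T_w$, where $w$ runs through the tame valuations of $\K(p)$.
This set depends on the field $\K$, and not only on the group $G$.

\begin{prop}\label{prop:In}
The set $\In(\K)$ has the following properties.
\begin{itemize}
\item[(i)] It is closed in $G$, and it contains the subgroup generated by any of its elements.
\item[(ii)] If $g\in G$, $\lambda\in\Z_p$ and $1\neq g^\lambda\in\In(\K)$, then $g\in\In(\K)$.
\item[(iii)] Every subgroup of $G$ isomorphic to $\Z_p^2$ contains a non-trivial element of $\In(\K)$.
\end{itemize}
Moreover, if $x,y\in G$ generate a free pro-$p$ group of rank 2, then:
\begin{itemize}
\item[(iv)] $[x,y]\notin\In(\K)$;
\item[(v)] $x$ and $xy^p$ do not both belong to $\In(\K)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The second claim is obvious. For the first one we recall Pop's argument.
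The valuation rings of $\K(p)$ containing $1/p$ form a closed subset $Z$ of the compact space $\{0,1\}^{\K(p)}$.
Fix $a\in\K(p)$.
Since $\sigma\mapsto\sigma(a)$ is locally constant, the condition
\[
a\notin\calO,\quad\text{or}\quad\sigma(a)=a,\quad\text{or}\quad(\sigma(a)-a)^{-1}\notin\calO
\]
defines a closed set of pairs $(\calO,\sigma)\in Z\times G$.
The intersection of these sets over all $a$ is compact, and its projection to $G$ is $\In(\K)$.

(ii) Let $g^\lambda\in T_w$, and let $H$ be the procyclic group generated by $g$.
By Fact~\ref{fact:ram}--(iii), $T_w\cap H$ is not contained in the maximal subgroup $\Phi(H)$, and thus it equals $H$.

(iii) Apply Theorem~\ref{thm:rigid} to the fixed field of the subgroup, extend the valuation to $\K(p)$, and use Fact~\ref{fact:ram}--(i).

Now let $H$ be the free group generated by $x,y$, with fixed field $\dbL$.
For every tame $w$ the group $T_w\cap H$ is abelian, and hence procyclic.

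(iv) If $[x,y]\in T_w$, then $T_w\cap H$ is generated by an element $z\notin\Phi(H)$, and $[x,y]=z^\lambda$ with $\lambda\neq0$.
This is impossible, as $z$ has infinite order in $H^{\ab}\simeq\Z_p^2$.

(v) Put $z_1=x$ and $z_2=xy^p$, and suppose that $z_i\in T_{w_i}$ for $i=1,2$.
Since $z_i\notin\Phi(H)$, it generates $T_{w_i}\cap H$.
Let $v_i$ be the restriction of $w_i$ to $\dbL$, with valuation ring $\calO_i$ and value group $\Lambda_i$.
Then $\Lambda_1\neq p\Lambda_1$.
As $z_1\equiv z_2\bmod\Phi(H)$, Fact~\ref{fact:ram}--(ii) yields
\begin{equation}\label{eq:same}
v_1(a)\in p\Lambda_1\quad\Longleftrightarrow\quad v_2(a)\in p\Lambda_2\qquad\text{for every }a\in\dbL^\times.
\end{equation}

Let $\calO$ be the valuation ring generated by $\calO_1$ and $\calO_2$.
Then $\calO^\times=\calO_1^\times\calO_2^\times$.
This is clear if $\calO_1$ and $\calO_2$ are comparable.
Otherwise they induce independent valuations on the residue field of $\calO$, and it follows from the approximation theorem (cf. \cite[Thm.~2.4.1]{ep}).
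Hence $v_1(\calO^\times)=v_1(\calO_2^\times)$, which is contained in $p\Lambda_1$ by \eqref{eq:same}.
So the value group $\Lambda_1/v_1(\calO^\times)$ of $\calO$ is not $p$-divisible.

Let $w_i'$ be the coarsening of $w_i$ lying over $\calO$.
By Fact~\ref{fact:ram}--(i), $T_{w_i'}\cap H$ is a non-trivial subgroup of $\langle z_i\rangle$.
Being extensions of the same valuation of $\dbL$, the valuations $w_1'$ and $w_2'$ are conjugate under $H$, and therefore so are these two subgroups.
But $\langle z_1\rangle$ and $\langle z_2\rangle$ embed in $H^{\ab}$, and their images intersect trivially, a contradiction.
\end{proof}


\section{Constructing absolute Galois groups}\label{sec:construct}

\subsection{Three operations}

Let $\calG$ be the class of the pro-$p$ groups which are isomorphic to $G_\K$ for some field $\K\supseteq\dbC$.
By Galois theory, any pro-$p$ group which embeds in the absolute Galois group of such a field belongs to $\calG$.

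The next lemma is essentially known (cf. \cite{mel,hjk}).
We include a proof in order to keep track of the subfield $\dbC$.

\begin{lem}\label{lem:class}
Let $B\in\calG$. Then the following groups belong to $\calG$:
\begin{itemize}
\item[(i)] every subgroup of $B$;
\item[(ii)] the direct product $\Z_p^J\times B$, for every set $J$;
\item[(iii)] the free product $B\amalg\Gamma$, for every free pro-$p$ group $\Gamma$.
\end{itemize}
In particular, free pro-$p$ groups belong to $\calG$.
\end{lem}

\begin{proof}
Statement (i) is clear.
Write $B=\Gal(\bar\E/\E)$ with $\E\supseteq\dbC$.

(ii) Order the group $\bigoplus_J\Z$, and let $\E_J$ be the field of Hahn series over $\E$ with exponents in this group.
Let $X_j$, $j\in J$, be the basic monomials.
The field $\E_J$ is henselian with residue field $\E$, so its algebraic closure is generated by $\bar\E$ and by the roots of the $X_j$'s.
As $\E$ contains all roots of 1, one has $G_{\E_J}\simeq\hat\Z^J\times B$, and (ii) follows.

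Since $\E(X_j\mid j\in J)\subseteq\E_J$, this also shows that the restriction $G_{\E'}\to B$ has a section for every purely transcendental extension $\E'/\E$.

(iii) Put $W=B\amalg\Gamma$, and let $Y$ be the disjoint union of the finite quotients of $W$.
Then $W$ acts faithfully, with open stabilizers, on the field of rational functions $\dbC(Y)$.
Hence $\dbC(Y)$ is a Galois extension of the fixed field $\K$, with group $W$.
It is enough to find a section of the restriction $\pi\colon G_\K\to W$.

Let $B$ act on $\bar\E(Y)$ through its actions on $\bar\E$ and on $Y$.
By Galois descent, the $\bar\E$-vector space spanned by $Y$ has a basis $(X_j)$ of $B$-invariant vectors.
Thus the fixed field of $B$ is the purely transcendental extension $\E'=\E(X_j)$, and it contains $\K$.
Composing a section $B\to G_{\E'}$ with the restriction to $G_\K$, one gets a homomorphism $\sigma\colon B\to G_\K$ such that $\pi\circ\sigma$ is the inclusion of $B$ in $W$.

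Let $P$ be a Sylow pro-$p$ subgroup of $G_\K$ containing $\sigma(B)$.
Then $\pi(P)=W$, so the inclusion of the projective group $\Gamma$ in $W$ lifts to $P$.
Together with $\sigma$, this lift defines the required section $W\to P$.
\end{proof}

\subsection{An embedding lemma}

The following is a variant of the argument behind Mel'nikov's criterion (cf. \cite{mel,baron}).

\begin{lem}\label{lem:embed}
Let $G$ be a pro-$p$ group generated by subgroups $P_\infty$ and $P_\alpha$, $\alpha\in I$.
Assume that for every open normal subgroup $U$ of $G$ one has $P_\alpha\subseteq P_\infty U$ for almost all $\alpha$.
Let $\beta\colon G\to B$ be a homomorphism of pro-$p$ groups which is injective on $P_\infty$ and on every $P_\alpha$, and put $\Gamma=F(\gamma_\alpha\mid\alpha\in I)$.
If $\iota\colon G\to B\amalg\Gamma$ is a homomorphism such that
\[
\iota(g)=\beta(g)\quad\text{for }g\in P_\infty,\qquad\iota(g)=\beta(g)^{\gamma_\alpha}\quad\text{for }g\in P_\alpha,
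\]
then $\iota$ is injective.
\end{lem}

\begin{proof}
Let $U$ be an open normal subgroup of $G$.
We show that $\Ker(\iota)\subseteq U$.

As $\beta$ is injective on $P_\infty$, there is an open normal subgroup $V_\infty$ of $B$ with $P_\infty\cap\beta^{-1}(V_\infty)\subseteq U$.
Put $U'=U\cap\beta^{-1}(V_\infty)$, and let $I_0$ be the finite set of all $\alpha$ such that $P_\alpha\not\subseteq P_\infty U'$.
For $\alpha\in I_0$ choose an open normal subgroup $V_\alpha$ of $B$ with $P_\alpha\cap\beta^{-1}(V_\alpha)\subseteq U$.

Put $C=(\Z/p\Z)^{I_0}$, with basis $(\bar\gamma_\alpha)_{\alpha\in I_0}$.
Map $\Gamma$ onto $C$ by $\gamma_\alpha\mapsto\bar\gamma_\alpha$ for $\alpha\in I_0$, and $\gamma_\alpha\mapsto1$ otherwise.
One has
\[
B\amalg C=\Big(\coprod_{\gamma\in C}B^\gamma\Big)\rtimes C,
\]
and the image of $\iota(G)$ lies in the first factor.
Project $B$ onto $B/V_\infty$, project $B^{\bar\gamma_\alpha}\simeq B$ onto $B/V_\alpha$ for $\alpha\in I_0$, and kill the other conjugates of $B$.
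This yields a homomorphism
\[
\iota'\colon G\longrightarrow\coprod_{\xi\in I_0\cup\{\infty\}}B/V_\xi,\qquad\text{with }\Ker(\iota)\subseteq\Ker(\iota').
\]
For $\xi\in I_0\cup\{\infty\}$, the group $\iota'(P_\xi)$ lies in the factor $B/V_\xi$, and $P_\xi\cap\Ker(\iota')\subseteq U$.
If $\alpha\notin I_0$ and $g\in P_\alpha$, then $g\in hU'$ for some $h\in P_\infty$, and
\begin{equation}\label{eq:gh}
\iota'(g)=\beta(g)V_\infty=\iota'(h),\qquad gU=hU.
\end{equation}
Hence $\iota'(G)$ is generated by the finitely many groups $\iota'(P_\xi)$.
As these are subgroups of distinct free factors, $\iota'(G)$ is their free pro-$p$ product (cf. \cite[\S~9.1]{rz}).
So the projections $P_\xi\to G/U$ define a homomorphism $\psi\colon\iota'(G)\to G/U$.
By \eqref{eq:gh}, $\psi\circ\iota'$ agrees with the projection $G\to G/U$ also on the remaining groups $P_\alpha$, and thus on $G$.
Therefore $\Ker(\iota')\subseteq U$.
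\end{proof}


\section{Pro-$p$ groups with commutator relations}\label{sec:GD}

Both families of groups are instances of one construction.
Let $F_0=F(Y)$ be a free pro-$p$ group, and let $\calD=(f_\alpha,g_\alpha)_{\alpha\in I}$ be a family of pairs of elements of $F_0$.
Put
\[
G(\calD)=\left\langle\:Y,\ a_\alpha,\ b_\alpha\ (\alpha\in I)\:\mid\:[a_\alpha f_\alpha,\,b_\alpha g_\alpha]=1\ (\alpha\in I)\:\right\rangle.
\]
We use the same symbol for an element of $F_0$ and for its image in $G(\calD)$, and we set
\[
u_\alpha=a_\alpha f_\alpha,\qquad v_\alpha=b_\alpha g_\alpha,\qquad A_\alpha=\langle\:u_\alpha,v_\alpha\:\rangle.
\]
The group $G(\calD)^{\ab}$ is the free abelian pro-$p$ group on the given generators, and the images of $u_\alpha,v_\alpha$ in it are linearly independent.
Hence $A_\alpha\simeq\Z_p^2$.

\begin{rem}\label{rem:free}\rm
Let $y,y'\in Y$ be distinct.
Suppose that the projection $F_0\to F(y,y')$, which kills the other elements of $Y$, kills at least one of $f_\alpha,g_\alpha$ for every $\alpha$.
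Then it induces a homomorphism $G(\calD)\to F(y,y')$ which kills all $a_\alpha$ and $b_\alpha$.
In particular, $y$ and $y'$ generate a free subgroup of rank 2 of $G(\calD)$.
\end{rem}

\subsection{A necessary condition}

\begin{prop}\label{prop:necessary}
Suppose that $G(\calD)=G_\K(p)$, where $\K$ contains a root of 1 of order $p$.
Then there is a partition $I=I_u\sqcup I_v$ such that an element $z\in G(\calD)$ belongs to $\In(\K)$ in each of the following cases:
\begin{itemize}
\item[(a)] $f_\alpha\to z$ and $g_\alpha\to1$ along an infinite subset of $I_u$;
\item[(b)] $f_\alpha\to1$ and $g_\alpha\to z$ along an infinite subset of $I_v$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:In}--(ii),(iii), for every $\alpha$ there is an element
\[
u_\alpha^{\lambda_\alpha}v_\alpha^{\mu_\alpha}\in\In(\K),\qquad\text{with }\lambda_\alpha\in\Z_p^\times\text{ or }\mu_\alpha\in\Z_p^\times.
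\]
Put $\alpha$ in $I_u$ if $\lambda_\alpha$ is a unit, and in $I_v$ otherwise.

Suppose that (a) holds along $J$.
Since $a_\alpha\to1$ and $b_\alpha\to1$, one has $u_\alpha\to z$ and $v_\alpha\to1$ along $J$.
Replacing $J$ with an infinite subset, we may assume that $\lambda_\alpha\to\lambda\in\Z_p^\times$ along $J$.
Then $u_\alpha^{\lambda_\alpha}v_\alpha^{\mu_\alpha}\to z^\lambda$ along $J$.
By Proposition~\ref{prop:In}--(i), $z^\lambda\in\In(\K)$, and thus $z\in\In(\K)$.
Case (b) is symmetric.
\end{proof}

\subsection{A sufficient condition}

\begin{prop}\label{prop:sufficient}
Let $B\in\calG$, and let $j\colon F_0\to B$ be an injective homomorphism.
Suppose that for every $\alpha\in I$ there are $u'_\alpha,v'_\alpha\in B$, generating a subgroup isomorphic to $\Z_p^2$, such that
\begin{equation}\label{eq:conv}
u'_\alpha\, j(f_\alpha)^{-1}\to1\qquad\text{and}\qquad v'_\alpha\, j(g_\alpha)^{-1}\to1.
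\end{equation}
Then $G(\calD)\in\calG$.
\end{prop}

\begin{proof}
By \eqref{eq:conv}, $j$ and the assignment $a_\alpha\mapsto u'_\alpha j(f_\alpha)^{-1}$, $b_\alpha\mapsto v'_\alpha j(g_\alpha)^{-1}$ define a homomorphism on the free pro-$p$ group on the generators of $G(\calD)$.
It respects the relations, so it induces $\beta\colon G(\calD)\to B$, with $\beta(u_\alpha)=u'_\alpha$ and $\beta(v_\alpha)=v'_\alpha$.

Put $\Gamma=F(\gamma_\alpha\mid\alpha\in I)$.
Since $\gamma_\alpha\to1$, condition \eqref{eq:conv} holds in $B\amalg\Gamma$ also for the conjugates of $u'_\alpha,v'_\alpha$ by $\gamma_\alpha$.
In the same way one gets $\iota\colon G(\calD)\to B\amalg\Gamma$, which agrees with $\beta$ on the image $P_\infty$ of $F_0$, and with the conjugate of $\beta$ by $\gamma_\alpha$ on $A_\alpha$.

The groups $P_\infty$ and $A_\alpha$ generate $G(\calD)$, and $\beta$ is injective on each of them.
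If $U$ is an open normal subgroup, then $a_\alpha,b_\alpha\in U$, and hence $A_\alpha\subseteq P_\infty U$, for almost all $\alpha$.
Therefore $\iota$ is injective by Lemma~\ref{lem:embed}, and $G(\calD)\in\calG$ by Lemma~\ref{lem:class}.
\end{proof}


\section{Proof of Theorem~\ref{thm:CH}}\label{sec:CH}

Put $E=S\times S$, and write $e=(r_0(e),r_1(e))$ for $e\in E$.
Set
\[
w_r=[s_r,t_r],\qquad x_{e,0}=x_e,\qquad x_{e,1}=x_ey_e^p.
\]
Then $G(S)=G(\calD)$, where $F_0$ is free on the elements $s_r,t_r,x_e,y_e$, the index set is $I=E\times\{0,1\}\times\dbN$, and
\[
f_\alpha=x_{e,i},\qquad g_\alpha=w_{r_i(e)}^{p^n}\qquad\text{for }\alpha=(e,i,n).
\]

\subsection{Selectors}

Given a map $h\colon E\to\{0,1\}$, we write $\rho(e)=r_{h(e)}(e)$ for the coordinate of $e$ chosen by $h$.
We call $h$ a {\sl selector} if every fibre of $\rho\colon E\to S$ is countable (possibly finite).
The following is a form of a classical result of W.~Sierpi\'nski (cf. \cite{sierp}).

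\begin{lem}\label{lem:sierp}
A selector exists if, and only if, $|S|\leq\aleph_1$.
\end{lem}

\begin{proof}
If $|S|\leq\aleph_1$, well-order $S$ so that every element has countably many predecessors, and let $h$ choose a largest coordinate.

Conversely, let $h$ be a selector, and suppose that $|S|>\aleph_1$.
Pick $S_0\subseteq S$ of cardinality $\aleph_1$.
Then $|\rho^{-1}(S_0)|\leq\aleph_1$, so some $r\in S$ is not a coordinate of any element of $\rho^{-1}(S_0)$.
Hence $\rho(r,r')=r$ for all $r'\in S_0$, and the fibre over $r$ is uncountable, a contradiction.
\end{proof}

By Remark~\ref{rem:abs} and Lemma~\ref{lem:sierp}, Theorem~\ref{thm:CH} follows from the next two propositions.

\subsection{From a field to a selector}

\begin{prop}
If $G(S)=G_\K(p)$, where $\K$ contains a root of 1 of order $p$, then a selector exists.
\end{prop}

\begin{proof}
By Remark~\ref{rem:free}, each of the pairs $s_r,t_r$ and $x_e,y_e$ generates a free subgroup of rank 2.
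By Proposition~\ref{prop:In}--(iv),(ii), one has
\begin{equation}\label{eq:forbidden}
w_r^{p^n}\notin\In(\K)\qquad\text{for all }r\in S\text{ and }n\in\dbN.
\end{equation}
By Proposition~\ref{prop:In}--(v), for every $e\in E$ we may choose $h(e)\in\{0,1\}$ such that $x_{e,h(e)}\notin\In(\K)$.
We claim that $h$ is a selector.

Let $I=I_u\sqcup I_v$ be as in Proposition~\ref{prop:necessary}, and fix $e\in E$.
Along the set of the indices $\alpha=(e,h(e),n)$, with $n\in\dbN$, one has $f_\alpha=x_{e,h(e)}$ and $g_\alpha\to1$.
So this set is not contained in $I_u$, and there is $N(e)\in\dbN$ such that $(e,h(e),N(e))\in I_v$.

Suppose that $\rho^{-1}(r)$ is uncountable for some $r\in S$.
Then there is $n$ such that $N(e)=n$ for infinitely many $e\in\rho^{-1}(r)$.
The corresponding indices $\alpha=(e,h(e),n)$ form an infinite subset of $I_v$, along which $f_\alpha\to1$ and $g_\alpha=w_r^{p^n}$.
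Hence $w_r^{p^n}\in\In(\K)$, contradicting \eqref{eq:forbidden}.
\end{proof}

\subsection{From a selector to a field}

\begin{prop}
If a selector exists, then $G(S)\in\calG$.
\end{prop}

\begin{proof}
Let $h$ be a selector.
Choose $N\colon E\to\dbN$ which is injective on every fibre of $\rho$.
We construct the data required by Proposition~\ref{prop:sufficient}.

\medskip
\noindent{\bf Step 1: the group $B$ and the map $j$.}
Put $z_e=x_{e,1-h(e)}$.
As $x_e$ equals $z_e$ or $z_ey_e^{-p}$, the elements $s_r,t_r,y_e,z_e$ form a basis of $F_0$ converging to 1.
Set
\[
F_S=F(s_r,t_r\mid r\in S),\qquad F_E=F(y_e\mid e\in E),\qquad\Gamma=F(\gamma_e\mid e\in E),
\]
and
\[
B_0=\left(\Z_p^E\times F_S\right)\amalg F_E,\qquad B_1=B_0\amalg\Gamma,\qquad B=\Z_p^I\times B_1.
\]
These groups belong to $\calG$ by Lemma~\ref{lem:class}.
Let $(\sigma_e)_{e\in E}$ and $(\tau_\alpha)_{\alpha\in I}$ be the standard generators of $\Z_p^E$ and $\Z_p^I$; they converge to 1.

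Define $\beta\colon F_0\to B_0$ and $j\colon F_0\to B_1$ to be the identity on $F_S$ and on $F_E$, and put
\[
\beta(z_e)=\sigma_e,\qquad j(z_e)=\sigma_e^{\gamma_e}.
\]
The map $\beta$ is injective on each $\langle z_e\rangle$.
It is injective also on $F_S\amalg F_E$, as one sees by killing $\Z_p^E$.
Since $z_e\to1$, Lemma~\ref{lem:embed} applies with $P_\infty=F_S\amalg F_E$ and $P_e=\langle z_e\rangle$.
Thus $j$ is injective.

\medskip
\noindent{\bf Step 2: the commuting pairs.}
For $\alpha=(e,i,n)$ put
\[
(u'_\alpha,v'_\alpha)=\begin{cases}
\left(j(f_\alpha),\ j(g_\alpha)^{\gamma_e}\right)&\text{if }i\neq h(e),\\
\left(j(f_\alpha),\ \tau_\alpha\right)&\text{if }i=h(e)\text{ and }n\geq N(e),\\
\left(\tau_\alpha,\ j(g_\alpha)\right)&\text{if }i=h(e)\text{ and }n<N(e).
\end{cases}
\]
In the first case $f_\alpha=z_e$, so the pair is the conjugate by $\gamma_e$ of the pair $(\sigma_e,g_\alpha)$ in $\Z_p^E\times F_S$, where $g_\alpha\neq1$.
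In the other cases it consists of $\tau_\alpha$ and of an element of infinite order of $B_1$.
Hence $\langle u'_\alpha,v'_\alpha\rangle\simeq\Z_p^2$ in all cases.

\medskip
\noindent{\bf Step 3: convergence.}
Let $V$ be an open normal subgroup of $B$, and let $p^m$ be the exponent of $B/V$.
There are finite sets $S_V\subseteq S$ and $E_V\subseteq E$ such that
\[
j(w_r)\in V\quad\text{for }r\notin S_V,\qquad\gamma_e,\ j(x_{e,0}),\ j(x_{e,1})\in V\quad\text{for }e\notin E_V.
\]
Discard the finitely many $\alpha$ with $\tau_\alpha\notin V$.
For the other indices $\alpha=(e,i,n)$, the congruences
\[
u'_\alpha\equiv j(f_\alpha),\qquad v'_\alpha\equiv j(g_\alpha)\pmod V
\]
can fail only in the following situations.
\begin{itemize}
\item[(1)] $i\neq h(e)$, and neither $\gamma_e$ nor $j(g_\alpha)$ lies in $V$. Then $e\in E_V$ and $n<m$.
\item[(2)] $i=h(e)$, $n\geq N(e)$ and $j(g_\alpha)\notin V$. Then $\rho(e)\in S_V$ and $N(e)\leq n<m$.
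\item[(3)] $i=h(e)$, $n<N(e)$ and $j(f_\alpha)\notin V$. Then $e\in E_V$ and $n<N(e)$.
\end{itemize}
Each of them occurs for finitely many $\alpha$ only: in (2) this holds because $e\mapsto(\rho(e),N(e))$ is injective.
This proves \eqref{eq:conv}, and Proposition~\ref{prop:sufficient} yields the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:CH}.

\begin{proof}[Proof of Corollary~\ref{cor:CH}]
The first statement is Theorem~\ref{thm:CH} for $S=\dbR$.
If the continuum hypothesis holds, $G(\dbR)$ is the Galois group of an algebraically closed field $\Omega$ over a subfield containing $\dbC$.
For each of the $2^{\aleph_0}$ open normal subgroups of $G(\dbR)$, pick an element of $\Omega$ having that subgroup as stabilizer.
Let $\Omega_0$ be the smallest algebraically closed subfield of $\Omega$ containing $\dbC$ and the orbits of these elements.
Then $G(\dbR)$ acts on $\Omega_0$ faithfully, with open stabilizers, so it is the Galois group of $\Omega_0$ over the fixed field.
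Finally $\Omega_0\simeq\dbC$, as $\Omega_0$ is algebraically closed of characteristic 0 and cardinality $2^{\aleph_0}$.
\end{proof}


\section{Proof of Theorem~\ref{thm:ladder}}\label{sec:ladder}

Put $w_\delta=[s_\delta,t_\delta]$.
One has $G(\calL,c)=G(\calD)$, where $F_0$ is free on the elements $s_\delta,t_\delta$, and $f_\alpha=w_{\alpha,0}$, $g_\alpha=w_{\alpha,1}$.
By Remark~\ref{rem:abs}, it is enough to prove (iv)$\Rightarrow$(i) and (i)$\Rightarrow$(ii).

\subsection{From a field to a uniformization}

Suppose that $G(\calL,c)=G_\K(p)$, where $\K$ contains a root of 1 of order $p$.
For all $\alpha$ and $\delta$, the commutator $w_\delta$ occurs in at most one of $f_\alpha$ and $g_\alpha$.
So $s_\delta,t_\delta$ generate a free subgroup of rank 2 by Remark~\ref{rem:free}, and $w_\delta\notin\In(\K)$ by Proposition~\ref{prop:In}--(iv).

Fix $\delta$.
In a finite quotient of $F_0$ only finitely many $w_{\delta'}$ are non-trivial, and almost all points of $L_\delta$ lie in none of the corresponding sets $L_{\delta'}$ with $\delta'\neq\delta$.
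Therefore,
\[
\begin{split}
f_\alpha\to w_\delta\ \text{ and }\ g_\alpha\to1&\qquad\text{along }c_\delta^{-1}(0),\\
f_\alpha\to1\ \text{ and }\ g_\alpha\to w_\delta&\qquad\text{along }c_\delta^{-1}(1).
\end{split}
\]
Let $I=I_u\sqcup I_v$ be as in Proposition~\ref{prop:necessary}.
Since $w_\delta\notin\In(\K)$, the sets $c_\delta^{-1}(0)\cap I_u$ and $c_\delta^{-1}(1)\cap I_v$ are finite.
Hence the map $\varphi$ which equals 0 on $I_v$ and 1 on $I_u$ uniformizes $c$.

\subsection{From a uniformization to a field}

Suppose that $\varphi$ uniformizes $c$.
We claim that
\begin{equation}\label{eq:unif}
g_\alpha\to1\ \text{ along }\varphi^{-1}(0),\qquad f_\alpha\to1\ \text{ along }\varphi^{-1}(1).
\end{equation}
Indeed, let $U$ be an open normal subgroup of $F_0$.
If $\varphi(\alpha)=0$ and $g_\alpha\notin U$, then $\alpha\in c_\delta^{-1}(1)$ for one of the finitely many $\delta$ with $w_\delta\notin U$.
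For each such $\delta$ the set $c_\delta^{-1}(1)\cap\varphi^{-1}(0)$ is finite.
This proves the first claim, and the second one is symmetric.

Now put
\[
B=\Z_p^I\times\left(F_0\amalg F(d_\alpha\mid\alpha\in I)\right),
\]
which belongs to $\calG$ by Lemma~\ref{lem:class}.
Let $(\tau_\alpha)$ be the standard generators of $\Z_p^I$, let $j\colon F_0\to B$ be the inclusion, and set
\[
(u'_\alpha,v'_\alpha)=\begin{cases}
(d_\alpha f_\alpha,\ \tau_\alpha)&\text{if }\varphi(\alpha)=0,\\
(\tau_\alpha,\ d_\alpha g_\alpha)&\text{if }\varphi(\alpha)=1.
\end{cases}
\]
Each pair generates a subgroup isomorphic to $\Z_p^2$.
Since $d_\alpha\to1$ and $\tau_\alpha\to1$, condition \eqref{eq:conv} follows from \eqref{eq:unif}.
Hence $G(\calL,c)\in\calG$ by Proposition~\ref{prop:sufficient}.
This completes the proof of Theorem~\ref{thm:ladder}.

\subsection{Ladder systems}

\begin{proof}[Proof of Corollary~\ref{cor:ladder}]
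K.~Devlin and S.~Shelah proved the following about a ladder system on the set of all countable limit ordinals (cf. \cite[\S~5]{ds}).
If Martin's axiom holds and $2^{\aleph_0}>\aleph_1$, then every colouring is uniformizable.
If $2^{\aleph_0}<2^{\aleph_1}$, then some colouring is not.
Moreover, by work of S.~Shelah and P.~Eklof, a non-free Whitehead group of cardinality $\aleph_1$ exists if, and only if, there is a ladder system on a stationary set all of whose colourings with two colours are uniformizable (cf. \cite[Ch.~XIII]{ekm}).
It remains to apply Theorem~\ref{thm:ladder}.
\end{proof}

\begin{rem}\label{rem:forcing}\rm
Start from a model of the continuum hypothesis, and pick $\calL$ and $c$ as in Corollary~\ref{cor:ladder}--(ii).
There is a generic extension, with the same cardinals, in which Martin's axiom holds and $2^{\aleph_0}>\aleph_1$ (cf. \cite[Ch.~16]{jech}).
A homomorphism from $G(\calL,c)$ to a finite group is determined by its finitely many non-trivial values on the generators.
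So the presentation \eqref{eq:GL} defines the same inverse system of finite $p$-groups in both models.
Its limit is an absolute Galois group in the second model, but not in the first one.
\end{rem}


\section{Small subgroups and cohomology}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prop:properties}]
Let $S_0\subseteq S$.
If one kills the generators of $G(S)$ whose index involves an element outside $S_0$, the relations \eqref{eq:GS} with $e\notin S_0\times S_0$ become trivial, and the quotient is $G(S_0)$.
Similarly, let $\Delta_0\subseteq\Delta$.
Killing $s_\delta,t_\delta$ for $\delta\notin\Delta_0$ gives an epimorphism from $G(\calL,c)$ onto the group associated with the subfamily indexed by $\Delta_0$.

If $|S_0|\leq\aleph_1$, then $G(S_0)\in\calG$ by Theorem~\ref{thm:CH}.
Any colouring of a countable almost disjoint family $L_1,L_2,\ldots$ is uniformized by a map which equals $c_n$ on $L_n\smallsetminus\bigcup_{m<n}L_m$ for every $n$.
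So, by Theorem~\ref{thm:ladder}, also the quotients attached to countable sets $\Delta_0$ belong to $\calG$.

An open normal subgroup of $G$ contains almost all the generators.
Hence it contains the kernel of one of the above projections, with $S_0$ or $\Delta_0$ finite.
This proves (i).

Let $H\subseteq G$ be a subgroup with at most $\kappa$ open normal subgroups, where $\kappa$ is infinite.
By the previous paragraph, each of them contains the intersection of $H$ with the kernel of a projection attached to a finite set.
The union of these finite sets has cardinality at most $\kappa$, and $H$ embeds in the corresponding quotient.
This proves (ii).

Finally, by (i) every subgroup $H$ of $G$ is the inverse limit of its images $H_i\in\calG$, and the cohomology of $H$ with finite trivial coefficients is the direct limit of that of the $H_i$'s.
The maps $\rmH^1(H_i,\Z/p^n\Z)\to\rmH^1(H_i,\Z/p\Z)$ are onto by Kummer theory, and the algebras $\bfH^\bullet(H_i,\Z/p\Z)$ are quadratic by \cite{voev}.
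Both properties pass to direct limits.
A defining system for a triple Massey product of $H$ is inflated from some $H_i$, where the product contains 0 by \cite{em,mt2}.
This proves (iii).
\end{proof}

In particular, if $|S|=\aleph_2$, then ZFC proves that $G(S)$ is not an absolute Galois group, although all its subgroups of smaller rank are.

\begin{rem}\label{rem:absolute}\rm
The phenomenon of Remark~\ref{rem:forcing} cannot occur in countable rank.
Let $G$ be the limit of a sequence of finite groups.
Then $G$ is an absolute Galois group if, and only if, it acts faithfully, with open stabilizers, on a separably closed field.
Arguing as in the proof of Corollary~\ref{cor:CH}, one may take this field to be countable.
This is a $\Sigma^1_1$ statement about the sequence.
By Mostowski's absoluteness theorem (cf. \cite[Ch.~25]{jech}), it has the same truth value in all transitive models of ZFC containing the sequence.
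\end{rem}

The statements encoded in Theorems~\ref{thm:CH} and~\ref{thm:ladder} are of a rather special combinatorial kind.
We do not know whether large cardinals can be encoded as well.

\begin{question}
Can one attach to every set $S$ an explicit pro-$p$ group which is an absolute Galois group if, and only if, $S$ carries a non-principal countably complete ultrafilter?
\end{question}


\end{document}
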